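\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title{Alexander polynomials of arbitrary virtual covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link $L=J\sqcup K$ with $J$ fibered and $\lk(J,K)=0$ determines a virtual knot $\upsilon$. Chrisman and Todd obtained the Alexander polynomial of $\upsilon$ from the multi-variable Alexander polynomial of $L$ when $K$ bounds a Seifert surface missing a fiber of $J$. Here that hypothesis is removed. For every $L$, the lowest coefficient of the multi-variable Alexander polynomial of a suitable covering link is identified with a specialization of the Carter--Silver--Williams polynomial. After two closed braids are added, it gives exactly the generalized Alexander polynomial of $\upsilon$. Their formula is also extended to all boundary links with $J$ fibered. Examples show that the polynomial of $L$ itself does not suffice, and this settles a question of Chrisman and Todd. As an application, a nonzero generalized Alexander polynomial of $\upsilon$ forces a nonzero Milnor invariant of $L$.
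\end{abstract}
\keywords{virtual knots, virtual covers, multi-variable Alexander polynomial, generalized Alexander polynomial, covering links, Milnor invariants}
\maketitle

\section{Introduction}

Virtual knots can be studied with diagrams, with thickened surfaces, or with classical links. The third approach is the theory of virtual covers of Chrisman and Manturov \cite{CM}. If $L=J\sqcup K$ is a link in $\mathbb{S}^3$ with $J$ fibered and $\lk(J,K)=0$, then $K$ lifts to a knot $\kk$ in the infinite cyclic cover $\Sigma\times\R$ of the exterior of $J$. This lift represents the \emph{associated virtual knot} $\upsilon$. Every virtual knot occurs in this way, and every multi-component link acquires a virtual cover when one unknotted component is added \cite[Section 4]{CT}. One would therefore like to read invariants of $\upsilon$ from classical invariants of $L$.

Recall that there are three Alexander polynomials in this setting. The knot $\kk$ has the Carter--Silver--Williams polynomial, with variables for the homology of $\Sigma$ \cite{CSW}. The virtual knot $\upsilon$ has the generalized Alexander polynomial $\Delta^0_\upsilon(s,t)$ \cite{JKS,Saw,SW}. If $\upsilon$ is almost classical, then $\Delta^0_\upsilon$ vanishes and its place is taken by the polynomial $\overline{\Delta}_\upsilon(t)$ of Boden et al.\ \cite{BGHNW}.

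The main theorem of Chrisman and Todd \cite[Section 2.1]{CT} concerns the last of these. Suppose that $J$ is a knot and that $K$ bounds a Seifert surface disjoint from a fiber. Then $\overline{\Delta}_\upsilon$ is obtained from the multi-variable Alexander polynomial (MVAP) of the boundary link $L$ by setting the variable of $J$ equal to zero. The hypothesis excludes every $\upsilon$ that is not almost classical, and it excludes boundary links as simple as the Bing double of the trefoil. They ask whether a similar formula relates the ordinary MVAP to $\Delta^0_\upsilon$ for links in special Seifert form \cite[Section 5, item (3)]{CT}.

Here we give formulas for all virtual covers. Let $L_n$ be the link formed by the preimage of $J$ and one lift of $K$ in the $n$-fold cyclic cover branched over $J$. The \emph{width} $w$ is the number of fundamental domains needed to hold $\kk$, so that $w=1$ when $K$ misses a fiber. Our first result (Theorem \ref{thm_main}) says that for every $n\geq w$, the lowest coefficient of the MVAP of $L_n$ is a specialization of the Carter--Silver--Williams polynomial. When $\kk$ is null-homologous, the lowest coefficient of the boundary link MVAP is $\overline{\Delta}_\upsilon$; the case $n=1$ is the formula of \cite{CT}. We also compute $\overline{\Delta}_\upsilon$ from an arbitrary Seifert matrix of any boundary link with $J$ a fibered knot. No cover of degree bounded independently of $L$ works in general (Example \ref{ex_bing}).

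The second result (Theorem \ref{thm_gap}) answers the question above. For $L$ itself the answer is negative: neither of $\Delta_L$ and $\Delta^0_\upsilon$ determines the other, even when $J$ is the figure-eight knot (Example \ref{ex_trefoil}). It becomes positive after adding two one-strand closed braids that depend only on the homology class of $\kk$. When $J$ is a knot and $w=1$, this gives a four-component link $\widehat L\supset L$ in $\mathbb{S}^3$ with
\[
\Delta^0_\upsilon(s,t)\doteq\Delta_{\widehat L}(0,st,s,t).
\]
The same formula holds for every $L$ in the $n$-fold cover, $n\geq w$. If no components are added, $\Delta^0_\upsilon$ is still a specialization of a factor of the lowest coefficient for an explicit covering link.

This last statement has a consequence for classical concordance. If all Milnor invariants of $L$ vanish, then $\Delta^0_\upsilon=0$ (Theorem \ref{thm_milnor}). A relation of this kind is requested in the problem list \cite{FIKM}. Chrisman and Kaestner \cite{CK} showed that the concordance class of $\upsilon$ is invariant under concordances that respect the fibration of $J$, for links in special Seifert form. Our obstruction applies to every concordance and to every virtual cover.

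Several earlier ideas are used. That an extreme coefficient of an Alexander polynomial is governed by the manifold cut open along a surface is well known; see \cite{FK,FJR}. Lemma \ref{lem_cut} is a form of this principle. Covering links were used in concordance by Cochran and Orr \cite{CO} and by Cha and Kim \cite{ChK}. The closest earlier realization of $\Delta^0_\upsilon$ as an MVAP is that of Boden and Chrisman \cite{BC}, who use a \emph{welded} link given by Bar-Natan's Zh-construction (see also \cite{Chr,CT2}). Chrisman, Davis and Poudel \cite{CDP} realize it in a suitably chosen thickened surface, and Morton and Grishanov \cite{MG} study links in the thickened torus by means of links in $\mathbb{S}^3$.

The rest of this section fixes definitions. Section \ref{sec_low} computes the lowest coefficient of the MVAP. Section \ref{sec_gap} treats the generalized Alexander polynomial, and Section \ref{sec_milnor} gives the application to Milnor invariants. Section \ref{sec_future} lists some remaining questions.

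\subsection{Virtual covers and covering links}\label{sec_cov}

All links are oriented, meridians are right-handed, and $\doteq$ denotes equality up to units. Throughout, $J\subset\mathbb{S}^3$ is a fibered link with exterior $N_J$ and fiber $\Sigma$. Put $H=H_1(\Sigma)$ and let $b$ be its rank. A positive meridian of $J$ acts on the infinite cyclic cover $\Sigma\times\R$ by $\tau(p,y)=(h(p),y+1)$, where $h$ is the identity on a collar of $\partial\Sigma$. The complement of this collar is denoted $\Sigma^\circ$.

Let $K\subset N_J$ be a knot whose total linking number with $J$ is zero, and let $L=J\sqcup K$. The lifts of $K$ are permuted by $\tau$, so they represent the same virtual knot $\upsilon$. The \emph{width} $w$ is the least positive integer such that, after an isotopy of $K$ in $N_J$, some lift $\kk$ lies in $\Sigma\times(0,w)$. Fix this lift, shrink the collar so that $\kk\subset\Sigma^\circ\times(0,w)$, and write $k\in H$ for its homology class. A knot drawn as a diagram on a fiber, that is, a knot in special Seifert form, has width one.

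The manifold $M_n=(\Sigma\times\R)/\tau^n$ is the exterior of the preimage $J_n$ of $J$ in the $n$-fold cyclic branched cover. Let $K_n\subset M_n$ be the image of $\kk$. The \emph{covering link} $L_n$ is $J_n\sqcup K_n$, so that $L_1=L$. We write $L_{m,N}$ for the full preimage of $L_m$ in the $Nm$-fold branched cover. It consists of $J_{Nm}$ and the images of $\tau^{im}\kk$ for $0\leq i<N$.

\subsection{Alexander polynomials of virtual knots}\label{sec_poly}

Let $S$ be a compact connected oriented surface with nonempty boundary, and let $X$ be the exterior of a link $\fl\subset S\times[0,1]$. Write $S_\tp=S\times\{1\}$ and $S_\bt=S\times\{0\}$, with similar notation for other intervals. Then $H_1(X)$ is the direct sum of $H_1(S_\tp)$ and the free abelian group on the meridians. For a knot with class $k$ and meridian $\mu$, the two copies of $a\in H_1(S)$ satisfy
\begin{equation}\label{eq_jump}
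a^\bt=a^\tp+(k\cdot a)\,\mu .
\end{equation}

Take a diagram of $\fl$ with $c$ crossings in which every component has an undercrossing. Then $X$ is built from a collar of $S_\tp$ by attaching a $1$-handle for each of the $c$ arcs and a $2$-handle for each crossing. This gives the Wirtinger presentation
\begin{equation}\label{eq_wirt}
\pi_1(X)=\langle a_1,\ldots,a_\beta,\ m_1,\ldots,m_c\mid r_1,\ldots,r_c\rangle,
\end{equation}
where $\beta=b_1(S)$ and the $a_i$ freely generate $\pi_1(S_\tp)$. Let $R=(\partial r_i/\partial m_j)$ be the matrix of Fox derivatives over $\Z[H_1(X)]$, and put $D_\fl=\det R$. For any homomorphism $\theta$ from $H_1(X)$ to a free abelian group $G$, the matrix $\theta(R)$ presents $H_1(X,S_\tp;\Z[G])$. Hence $\theta(D_\fl)$ is determined up to units by this module. If $\partial S$ is capped off with discs, $D_\fl$ becomes the \emph{Carter--Silver--Williams polynomial} \cite{CSW}; the homological description appears in \cite{Kr}.

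The \emph{generalized Alexander polynomial} $\Delta^0_\upsilon(s,t)$ is the determinant of the following square system \cite[Section 2.2]{BC}. There is one generator for each edge of a diagram, where edges end at all classical crossings. At a crossing of sign $\varepsilon$, let $o,o'$ be the incoming and outgoing over-edges and $u,u'$ the incoming and outgoing under-edges. The relations are
\begin{equation}\label{eq_gap}
o'=s^{-\varepsilon}o,\qquad u'=t^{-\varepsilon}u+\bigl(1-(st)^{-\varepsilon}\bigr)o .
\end{equation}

Substituting $a^\tp\mapsto1$ and $\mu\mapsto t$ in $R$ gives the Alexander matrix of the virtual knot group. A virtual knot is \emph{almost classical} if it has a null-homologous representative. In that case the first elementary ideal of this matrix is principal, and $\overline{\Delta}_\upsilon(t)$ is its generator \cite[Section 7]{BGHNW}.

\subsection{Defining the MVAP}\label{sec_mvap}

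Let $M$ be an oriented bundle over the circle with fiber $S$ as above, and let $E$ be the exterior of a nonempty link $\fl\subset M$. Let $\phi:H_1(E)\to\Z$ be the intersection number with a fiber. A homomorphism $\theta$ from $H_1(E)$ to a finitely generated free abelian group $G$, written multiplicatively, is \emph{admissible} if it is nontrivial on every meridian of $\fl$. If one exists, then $H_1(E)$ has rank at least two.

The MVAP $\Delta_E\in\Z[H_1(E)/\mathrm{torsion}]$ is the greatest common divisor of the first elementary ideal of an Alexander matrix of $\pi_1(E)$. Suppose that the presentation has deficiency one and generators $g_j$. Then
\begin{equation}\label{eq_minor}
\det(\text{Alexander matrix with the column of $g_j$ deleted})\doteq(g_j-1)\,\Delta_E .
\end{equation}
Indeed, the matrix annihilates the column vector $(g_j-1)_j$, whose entries have no common factor when the rank is at least two.

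Let $\Delta^\theta_E\in\Z[G][x^{\pm1}]$ be the image of $\Delta_E$ under $g\mapsto x^{\phi(g)}\theta(g)$. We will see that its breadth in $x$ is at most $b_1(S)-1$ when $\fl$ misses a fiber. If this bound is attained, $\Delta^\theta_E|_{x=0}$ denotes the coefficient of the lowest power of $x$. Otherwise we set $\Delta^\theta_E|_{x=0}=0$. This \emph{lowest coefficient} is well defined up to units. It is unchanged when $x$ is replaced by $gx$ with $g\in G$. We often write the link in place of its exterior. For a two-component link in $\mathbb{S}^3$ and $\theta=t^{\lk(\,\cdot\,,K)}$, the polynomial $\Delta_L^\theta$ is the usual $\Delta_L(x,t)$, and we write $\Delta_L(0,t)$ for its lowest coefficient.

If $k=0$, then $\kk$ bounds a connected Seifert surface $F\subset\Sigma\times\R$. Let $\lambda$ be the intersection number with the image of $F$ in $M_n$. The map $g\mapsto x^{\phi(g)}t^{\lambda(g)}$ defines a $\Z^2$-cover of the exterior of $L_n$. Let $\nabla_{L_n}(x,t)$ be the order of the torsion submodule of its first homology, and let $\nabla_{L_n}(0,t)$ be the coefficient of the lowest power of $x$.

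Suppose that $L$ is a two-component boundary link with disjoint Seifert surfaces $\Sigma_J$ and $\Sigma_K$. Write its Seifert matrix as
\[
A=\bigl(\lk(a_i^-,a_j)\bigr)=\begin{bmatrix}A_J&B\\ B^\T&A_K\end{bmatrix}.
\]
Then $\nabla_L$ is the polynomial used in \cite{CT}. By \cite{Gu}, it is the determinant of
\begin{equation}\label{eq_seif}
\begin{bmatrix}A_J-xA_J^\T&(1-x)B\\ (1-t)B^\T&A_K-tA_K^\T\end{bmatrix}.
\end{equation}

\section{The lowest coefficient of the MVAP}\label{sec_low}

\subsection{Theorem statement}

\begin{theorem}\label{thm_main}
Let $L=J\sqcup K$, where $J$ is a fibered link and $K$ is a knot with $\lk(J,K)=0$. Let $n\geq w$.
\begin{enumerate}
\item For every admissible $\theta$ on the exterior of $L_n$,
\[
\Delta^\theta_{L_n}\big|_{x=0}\doteq\theta(D_\kk).
\]
In particular, if $J$ is a knot and $w=1$, then $\Delta_L(0,t)$ is obtained from $D_\kk$ by substituting $\mu\mapsto t$ and $a^\tp\mapsto t^{\lk(a^\tp,K)}$.
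\item If $k=0$, then $\upsilon$ is almost classical and
\[
\overline{\Delta}_\upsilon(t)\doteq\nabla_{L_n}(0,t).
\]
\item Suppose that $J$ is a knot and that $L$ is a boundary link. Then $k=0$. For any disjoint Seifert surfaces of $J$ and $K$, put
\[
Q(x,t)=A_K-tA_K^\T-(1-x)(1-t)\,B^\T(A_J-xA_J^\T)^{-1}B,
\]
and let $Q_0(t)$ be the coefficient of $x^0$ in the Laurent expansion of this matrix at $x=0$. Then
\[
\nabla_L(x,t)\doteq\Delta_J(x)\det Q(x,t)\qquad\text{and}\qquad\overline{\Delta}_\upsilon(t)\doteq\det Q_0(t).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The formula of \cite{CT} is the case $n=1$ of (2). It is also the case of (3) in which $\Sigma_J$ is a fiber, for then $A_J$ is invertible and $Q$ has no pole at $x=0$. Their formula contains $t^{-1}$ in place of $t$ because they call the other end of $\Sigma\times[0,1]$ the top. Exchanging the ends inverts $x$, and $\nabla_L(x^{-1},t^{-1})\doteq\nabla_L(x,t)$.
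\end{remark}

\subsection{Supporting lemmas}

The first lemma is stated for an arbitrary bundle, since we will later drill closed braids out of $M_n$.

\begin{lemma}\label{lem_cut}
Let $M,S,\fl,E$ be as in Section \ref{sec_mvap}. Suppose that $\fl$ misses a fiber, so that it can be viewed in $S\times[0,1]$. If $\theta$ is admissible, then $\Delta^\theta_E$ is, up to a unit, a polynomial in $x$ of degree at most $b_1(S)-1$ with constant term $\theta(D_\fl)$. Moreover, $\Delta^\theta_E|_{x=0}\doteq\theta(D_\fl)$.
\end{lemma}

\begin{proof}
The manifold $E$ is obtained from $X$ by gluing $S_\tp$ to $S_\bt$. Take the base point in $S_\tp$ and join its copy in $S_\bt$ to it by an arc in $X$. This arc closes to a loop $\xi\subset E$ with $\phi(\xi)=1$. A presentation of $\pi_1(E)$ is obtained from \eqref{eq_wirt} by adding the generator $\xi$ and the relations
\[
a_i=\xi v_i\xi^{-1},\qquad 1\leq i\leq\beta .
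\]
Here the words $v_i$ in the generators of $\pi_1(X)$ represent a free basis of $\pi_1(S_\bt)$, based by means of the arc. This presentation has deficiency one.

Replacing $x$ by $\theta(\xi)^{-1}x$, we may assume that $\xi$ maps to $x$. The other generators map into $G$. Let $R,R'$ be the images of the Fox derivatives of the $r_i$ with respect to the $m_j$ and the $a_j$, and let $W,W'$ be those of the $v_i$. By \eqref{eq_minor},
\[
(1-x)\,\Delta^\theta_E\doteq\det\begin{bmatrix}R&R'\\ -xW&I-xW'\end{bmatrix}=d_0+d_1x+\cdots+d_\beta x^\beta,
\]
where
\[
d_0=\det R=\theta(D_\fl),\qquad d_\beta=\pm\det\begin{bmatrix}R&R'\\ W&W'\end{bmatrix}.
\]
This proves the first claim. If $d_0=0$, the breadth of $\Delta_E^\theta$ does not attain $\beta-1$, and the second claim follows.

It remains to show that $d_0\neq0$ implies $d_\beta\neq0$. Let $\mathbb{F}$ be the fraction field of $\Z[G]$. If $d_0\neq0$, then $H_*(X,S_\tp;\mathbb{F})=0$. The boundary tori of $X$ are $\mathbb{F}$-acyclic because $\theta$ is admissible. So $X$ is $\mathbb{F}$-acyclic relative to the closure of $\partial X\smallsetminus S_\bt$. Poincar\'e--Lefschetz duality gives $H_*(X,S_\bt;\mathbb{F})=0$. The matrix defining $d_\beta$ presents $H_1(X,S_\bt;\Z[G])$, and therefore $d_\beta\neq0$.
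\end{proof}

Now let $F\subset\Sigma\times(0,n)$ be a connected Seifert surface for $\kk$, and put $Z=(\Sigma\times[0,n])\smallsetminus F$. By the exact sequence of a triple and duality,
\[
H_1(Z,\Sigma_\tp)\cong H_2(\Sigma\times[0,n],Z)\cong H^1(F).
\]
If $F$ is put in disc-band form, the meridians of the bands are a basis of this group. Let $U(t)$ be the square matrix whose rows are the classes $\alpha^--t\alpha^+$ in $\Z[t^{\pm1}]\otimes H_1(Z,\Sigma_\tp)$, as $\alpha$ runs over a basis of $H_1(F)$. The following is the Seifert matrix formula of \cite{BGHNW} in our conventions.

\begin{lemma}\label{lem_seifert}
We have $\overline{\Delta}_\upsilon(t)\doteq\det U(t)$, and this polynomial is nonzero.
\end{lemma}

\begin{proof}
Cut $X$ along $F$. Since $F$ is connected and $H_0(Z,\Sigma_\tp)=0$, the Mayer--Vietoris sequence of the resulting infinite cyclic cover gives
\[
H_1(X,\Sigma_\tp;\Z[t^{\pm1}])\cong\Z[t^{\pm1}]\oplus\operatorname{coker}U(t).
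\]
The left side is presented by the Alexander matrix of $\upsilon$. Hence $\det U(t)$ generates the first elementary ideal. At $t=1$ the left side becomes $H_1(X,\Sigma_\tp)\cong\Z$, so $\det U(1)=\pm1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

Since $n\geq w$, the knot $K_n$ misses the image of $\Sigma\times\{0\}$ in $M_n$. Cutting along this fiber gives $\kk\subset\Sigma\times[0,n]$. Thus (1) follows from Lemma \ref{lem_cut}.

For (2), choose $F\subset\Sigma\times(0,n)$ as above. Let $E$ be the exterior of $L_n$ and let $\Lambda=\Z[x^{\pm1},t^{\pm1}]$. Cutting $E$ along the fiber and along $F$ gives $Z$, up to homotopy. The Mayer--Vietoris sequence of the $\Z^2$-cover is
\[
\Lambda\otimes\bigl(H\oplus H_1(F)\bigr)\xrightarrow{\ Y\ }\Lambda\otimes H_1(Z)\longrightarrow H_1(E;\Lambda)\longrightarrow\Lambda^2\xrightarrow{(1-x,\,1-t)}\Lambda,
\]
where $Y(a)=a^\tp-x\,(\tau^{-n}a)^\bt$ and $Y(\alpha)=\alpha^--t\alpha^+$. The kernel of the last map is free of rank one. Hence $H_1(E;\Lambda)\cong\Lambda\oplus\operatorname{coker}Y$.

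Since $\Sigma_\tp$ is a retract of $Z$, we have $H_1(Z)\cong H\oplus H_1(Z,\Sigma_\tp)$. In this splitting, $Y$ is a square matrix over $\Z[x,t]$ and
\[
Y|_{x=0}=\begin{bmatrix}I&0\\ *&U(t)\end{bmatrix}.
\]
By Lemma \ref{lem_seifert}, $\det Y$ has the nonzero constant term $\det U(t)\doteq\overline{\Delta}_\upsilon(t)$. So $\operatorname{coker}Y$ is the torsion submodule and $\nabla_{L_n}\doteq\det Y$. This proves (2).

For (3), every loop on $\Sigma_K$ misses $\Sigma_J$ and so has linking number zero with $J$. Thus $\Sigma_K$ lifts to a Seifert surface $F$ of $\kk$, and $k=0$. The first formula follows by taking a Schur complement in \eqref{eq_seif}. Because $J$ is fibered, $\det(A_J-xA_J^\T)\doteq\Delta_J(x)$ has lowest coefficient $\pm1$. Hence $A_J-xA_J^\T$ is invertible over the ring $\Z((x))$ of Laurent series in $x$.

We will show that $Q_0(t)=U(t)$. A change of basis on $\Sigma_K$ changes $Q$ by an integral congruence, so we may use the basis given by the bands of a disc-band form. Let $V=H_1(\mathbb{S}^3\smallsetminus(\Sigma_J\cup\Sigma_K))$, with the basis $\{a_i^*\}$ dual to $\{a_i\}$ under linking. In this basis the classes $a_i^-$ are the rows of $A$, and the classes $a_i^+$ are the rows of $A^\T$. If $a_i\subset\Sigma_K$, then $a_i^*$ is a band meridian.

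Let $\Omega$ be the complement in $\Sigma\times\R$ of all the translates $\tau^jF$. Cutting $\Omega$ along the lifts of $\Sigma_J$ shows that $H_1(\Omega)$ is the quotient of $\Z[x^{\pm1}]\otimes V$ by the rows of
\begin{equation}\label{eq_rows}
\begin{bmatrix}A_J-xA_J^\T&(1-x)B\end{bmatrix}.
\end{equation}
We index the pieces so that $x^0V$ belongs to the piece surrounding $F$. Choose heights $y_0<y_1$ with $F\subset\Sigma\times(y_0,y_1)$. Inclusion induces an additive map
\[
\kappa:\Z[x^{\pm1}]\otimes V\longrightarrow H_1\bigl((\Sigma\times\R)\smallsetminus F,\ \Sigma\times\{y_1\}\bigr)\cong H^1(F).
\]
For $v\in V$ and large $j$, the class $x^jv$ is carried by a cycle above height $y_1$, so $\kappa(x^jv)=0$. Hence $\kappa$ extends term by term to $\Z((x))\otimes V$. The extension kills every $\Z((x))$-multiple of a row of \eqref{eq_rows}.

If $a_i\subset\Sigma_K$, then $x^ja_i^*$ is a band meridian of $\tau^jF$. For $j\neq0$ it bounds a disc missing $F$. Thus, on vectors $(0,v)$ having only $K$-coordinates, $\kappa$ takes the coefficient of $x^0$. Modulo the rows of \eqref{eq_rows}, a general vector satisfies
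\[
(u,v)\equiv\bigl(0,\ v-(1-x)\,u\,(A_J-xA_J^\T)^{-1}B\bigr).
\]
The classes $\alpha^--t\alpha^+$ are the rows of the lower half of \eqref{eq_seif}, and this congruence turns them into the rows of $(0,Q)$. Applying $\kappa$ gives $U(t)=Q_0(t)$. Lemma \ref{lem_seifert} completes the proof. \hfill$\square$

\begin{remark}
Schur complements of this kind are the known expression for linking numbers in infinite cyclic covers; see \cite{PY}. Part (3) says that for a general boundary link, the constant term must be taken before the determinant. The next example shows that the order matters.
\end{remark}

\begin{example}\label{ex_bing}
For every $q\geq1$, there is a boundary link with $J$ unknotted such that
\[
\nabla_{L_1}\doteq\cdots\doteq\nabla_{L_q}\doteq1\qquad\text{but}\qquad\overline{\Delta}_\upsilon(t)\doteq(t^2-t+1)^2 .
\]
Begin with the two-component unlink, with meridians $m_J$ and $m_K$, and put $d=q!$. Choose a curve $\eta$ representing $m_Km_J^{d}m_K^{-1}m_J^{-d}$. It is null-homotopic in $N_J$. After changing crossings of $\eta$ with itself, we may assume that it is unknotted in a ball in $N_J$. Form the satellite link $L$ by replacing a neighborhood of $\eta$ with the exterior of a trefoil, exchanging meridian and longitude. Then $J$ is still unknotted. The group of $L$ still maps onto the free group with meridians going to generators, so $L$ is a boundary link.

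If $n$ divides $d$, then $L_n$ is obtained from the unlink by the same operation on the $n$ lifts of $\eta$. These have linking number zero with both $J_n$ and $K_n$. The operation therefore leaves the Alexander module unchanged, and $\nabla_{L_n}\doteq1$. In the infinite cyclic cover, one lift of $\eta$ links $\kk$ with linking number $1$, one with linking number $-1$, and the others with linking number $0$. The satellite formula shows that the classical knot $\upsilon$ has Alexander polynomial $(t^2-t+1)^2$.

For $q=1$ one can take the Bing double of the trefoil; its covering links are familiar from \cite{ChK}. Thus the formula of \cite{CT} fails for general boundary links, and the condition $n\geq w$ cannot be replaced by a bound independent of $L$.
\end{example}

\section{Relating the generalized Alexander polynomial to the MVAP}\label{sec_gap}

\subsection{Theorem statement}

Let $\gamma\in H$. Choose a point $p$ in the collar of $\partial\Sigma$ and a subinterval of $(0,n)$. A \emph{braid of class $\gamma$} is a closed curve in $M_n$, oriented upward, that runs along $\{p\}\times[0,n]$ except over the subinterval. There, as the height increases, it traces a loop in $\Sigma$ of class $\gamma$. We call this its \emph{moving part}.

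When several braids are used, they have distinct points and disjoint subintervals, and each loop avoids the other points. The subintervals are also disjoint from the heights occupied by $\kk$. Braids are transverse to the fibers. Their exterior in $M_n$ is therefore again a bundle, whose fiber is $\Sigma$ with one hole for each braid, and we apply the definitions of Section \ref{sec_mvap} to this bundle.

\begin{theorem}\label{thm_gap}
Let $L=J\sqcup K$, where $J$ is a fibered link and $K$ is a knot with $\lk(J,K)=0$.
\begin{enumerate}
\item Let $n\geq w$. Add to $L_n$ two braids $C_1,C_2$ of class $-k$, with moving parts above and below $\kk$ respectively, and call the result $\widehat L_n$. There is a homomorphism $\theta$ sending the meridians of $K_n,C_1,C_2$ to $st,s,t$ for which
\[
\Delta^\theta_{\widehat L_n}\big|_{x=0}\doteq\Delta^0_\upsilon(s,t).
\]
\item Let $n\geq w$. Add to $L_n$ instead $b$ braids, with moving parts above $\kk$, whose classes form a basis of $H$. For a suitable admissible $\theta$, the lowest coefficient is the entire Carter--Silver--Williams polynomial of $\kk$.
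\item Let $m\geq w$ and $N>b$. Let $E$ be the exterior of $L_{m,N}$, let $\theta:H_1(E)\to G=H_1(E)/\mathrm{torsion}$ be the projection, and put $P=\theta(D_\kk)$. Let $\rho$ be the automorphism of $G$ induced by $\tau^m$. Then $\theta$ is admissible,
\[
\Delta^\theta_{L_{m,N}}\big|_{x=0}\doteq P\cdot\rho(P)\cdots\rho^{N-1}(P),
\]
and some homomorphism $G\to\langle s,t\rangle$ takes $P$ to $\Delta^0_\upsilon(s,t)$, up to a unit.
\end{enumerate}
\end{theorem}

\begin{remark}
When $J$ is a knot and $n=w=1$, part (1) is the formula $\Delta^0_\upsilon(s,t)\doteq\Delta_{\widehat L}(0,st,s,t)$ of the introduction. Every virtual knot has a virtual cover of this kind \cite[Section 3.2]{CT}. So every generalized Alexander polynomial of a virtual knot is obtained from the MVAP of a four-component link in $\mathbb{S}^3$. Note that the braids in (2) can be chosen independently of $k$.
\end{remark}

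\subsection{Supporting lemmas}

We first express $\Delta^0_\upsilon$ in terms of $D_\kk$. For related descriptions, see \cite{CDP,CT2}.

\begin{lemma}\label{lem_psi}
Define $\psi:H_1(X)\to\langle s,t\rangle$ by $\psi(a^\tp)=s^{a\cdot k}$ and $\psi(\mu)=st$. Then $\psi(D_\kk)\doteq\Delta^0_\upsilon(s,t)$.
\end{lemma}

\begin{proof}
Take copies of the regions of a diagram of $\kk$, indexed by the integers. Glue them so that the index rises by one on crossing an edge from right to left. A loop $a$ changes the index by $k\cdot a$. The result is therefore the cover of $\Sigma$ defined by $a\mapsto s^{a\cdot k}$, and $s^{-1}$ raises all indices by one.

The module $H_1(X,\Sigma_\tp;\Z[s^{\pm1},t^{\pm1}])$ is presented by the abelianized Wirtinger relations of the lifted diagram, with meridian variable $st$. Use one generator for each lifted edge, and draw each crossing with both strands pointing north. The relations say that the two halves of the over-strand are equal and that
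\[
m_{SE}+st\,m_{SW}=m_{NE}+st\,m_{NW}.
\]

For each edge $e$ downstairs, let $e$ also denote the generator of the lift that has index $0$ on its right. Consider the lift of a crossing whose eastern region has index $0$. Its northern and southern regions have index $1$, so
\[
m_{SE}=e_{SE},\quad m_{NE}=e_{NE},\quad m_{SW}=s^{-1}e_{SW},\quad m_{NW}=s^{-1}e_{NW}.
\]
The Wirtinger relation becomes $e_{SE}+te_{SW}=e_{NE}+te_{NW}$. The over-strand relation is $e_{NE}=s^{-1}e_{SW}$ at a positive crossing and $e_{NW}=se_{SE}$ at a negative one. In both cases, solving for the outgoing edges gives \eqref{eq_gap}. So \eqref{eq_gap} and $\psi(R)$ are square presentations of the same module, and their determinants agree up to a unit.
\end{proof}

The difficulty is that $\psi$ need not extend over the exterior of $L_n$. Its restrictions to the top and bottom need not match under the monodromy. The next lemma says how to correct the mismatch.

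Choose heights $n=y_0>y_1>\cdots>y_r=0$. Suppose that the $i$-th layer $\Sigma\times(y_i,y_{i-1})$ holds either a knot lying over $\Sigma^\circ$ or the moving part of a braid, of class $\gamma_i$ and with meridian $\mu_i$. Let $E$ be the exterior of these $r$ curves in $M_n$. For $z\in H\otimes G$ and $a\in H$, the intersection form gives an element $z\cdot a\in G$.

\begin{lemma}\label{lem_extend}
Let $g_1,\ldots,g_r\in G$ and $z_0\in H\otimes G$, and put $z_i=z_{i-1}+\gamma_i\otimes g_i$. If $z_0=\tau^nz_r$, then there is a homomorphism $\theta:H_1(E)\to G$ such that $\theta(\mu_i)=g_i$ and $\theta(a\times\{y_i\})=z_i\cdot a$ for all $i$ and all $a\in H_1(\Sigma^\circ)=H$.
\end{lemma}

\begin{proof}
Cutting $E$ at height $0$ gives the exterior $E'$ of a tangle in $\Sigma\times[0,n]$. The exact sequence of the pair $(\Sigma\times[0,n],E')$ shows that $H_1(E')$ is the direct sum of $H_1(\Sigma^\circ\times\{n\})$ and the free abelian group on the $\mu_i$. Define $\theta$ on these summands as prescribed. The annulus $a\times[y_i,y_{i-1}]$ meets only the $i$-th curve. As in \eqref{eq_jump}, it gives
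\[
a\times\{y_i\}=a\times\{y_{i-1}\}+(\gamma_i\cdot a)\mu_i .
\]
So $\theta$ has the stated values at every height.

The first homology of the fiber is generated by $H_1(\Sigma^\circ)$ and the meridians of the braids. The gluing preserves these meridians and takes $a\times\{0\}$ to $\tau^na\times\{n\}$. Since $\tau$ preserves intersection numbers, $z_0\cdot\tau^na=z_r\cdot a$. Thus the two restrictions of $\theta$ agree under the gluing, and $\theta$ extends over $E$ by Mayer--Vietoris.
\end{proof}

In this notation, $\theta$ restricts to $\psi$ on the layer of $\kk$ if the value of $z$ just above $\kk$ is $-k\otimes s$ and the meridian of $\kk$ is sent to $st$. The value just below $\kk$ is then $k\otimes t$.

\subsection{Proof of Theorem \ref{thm_gap}}

In (1) and (2), we apply Lemma \ref{lem_cut} to the exterior of the braids in $M_n$. After cutting along a fiber, the layers holding the moving parts are products. In the layer of $\kk$ the braids are vertical and lie over the collar. So the Wirtinger matrix over the fiber with holes is the image of the Wirtinger matrix over $\Sigma^\circ$. The lowest coefficient is therefore $\theta(D_\kk)$, and it only remains to choose $\theta$.

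For (1), the three layers have classes $-k,k,-k$. Take $(g_1,g_2,g_3)=(s,st,t)$ and $z_0=0$. Then
\[
z_1=-k\otimes s,\qquad z_2=k\otimes t,\qquad z_3=0 .
\]
Lemma \ref{lem_extend} applies for every monodromy and gives an admissible $\theta$ extending $\psi$. Now use Lemma \ref{lem_psi}.

For (2), let $\overline\Sigma$ be $\Sigma$ with its boundary capped off, and let $G=H_1(\overline\Sigma)\oplus\langle\mu\rangle$. The map $H\to H_1(\overline\Sigma)$ is onto and preserves intersection numbers, and the intersection form of $\overline\Sigma$ is unimodular. Hence this map has the form $a\mapsto z\cdot a$ for some $z\in H\otimes G$. Put $z_0=\tau^n(z+k\otimes\mu)$. Since the classes $\gamma_1,\ldots,\gamma_b$ of the braids are a basis, there are $g_i\in G$ with
\[
z_0+\sum_{i=1}^b\gamma_i\otimes g_i=z .
\]
Take $g_{b+1}=\mu$ for the layer of $\kk$. Lemma \ref{lem_extend} gives a $\theta$ whose restriction to this layer is the capping-off map. This proves (2).

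For (3), put $n=Nm$ and $k_i=\tau^{im}k$. The knots $\tau^{im}\kk$, $0\leq i<N$, lie in the disjoint layers $\Sigma\times(im,(i+1)m)$, with $\kk$ in the lowest one. The characteristic polynomial of $\tau^m$ on $H$ is monic of degree $b$ and has constant term $\pm1$. By the Cayley--Hamilton theorem, every $k_i$, $i\in\Z$, is an integral combination of any $b$ consecutive ones. Since $N-1\geq b$, both $k_0$ and $k_N$ are integral combinations of $k_1,\ldots,k_{N-1}$. So there are $e_i\in\langle s,t\rangle$ with
\[
k_N\otimes t+\sum_{i=1}^{N-1}k_i\otimes e_i=-k\otimes s .
\]
Apply Lemma \ref{lem_extend} with $z_0=k_N\otimes t$, sending the meridian of $\tau^{im}\kk$ to $e_i$ for $i\geq1$ and the meridian of $\kk$ to $st$. The final value of $z$ is $k\otimes t=\tau^{-n}z_0$, as required. We obtain a homomorphism $G\to\langle s,t\rangle$ that extends $\psi$. By Lemma \ref{lem_psi}, it takes $P$ to $\Delta^0_\upsilon$ up to a unit.

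In particular, the meridian of $\kk$ is nontrivial in $G$. The other meridians are its images under powers of $\rho$, so $\theta$ is admissible. Let $\fl$ be the union of the $N$ knots, and build its exterior by attaching the handles of Section \ref{sec_poly} one layer at a time, starting at the top. The boundary matrix relative to the top is block triangular. By excision, its diagonal blocks are the Wirtinger matrices of the separate layers. As $\tau^m$ carries each layer to the next, their determinants are $P,\rho(P),\ldots,\rho^{N-1}(P)$, up to units. Lemma \ref{lem_cut} now proves (3). \hfill$\square$

\begin{example}\label{ex_trefoil}
We show that neither of $\Delta_L$ and $\Delta^0_\upsilon$ determines the other for links in special Seifert form. Let $J$ be the figure-eight knot, so that $b=2$. By Lemma \ref{lem_cut}, $\Delta_L$ has degree at most one in $x$. The Torres condition \cite{To} gives $\Delta_L(1,t)=0$, since $\lk(J,K)=0$. Hence, for every $K$ of width one,
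\[
\Delta_L(x,t)\doteq(1-x)\,\theta(D_\kk),\qquad\theta=t^{\lk(\,\cdot\,,K)}.
\]

Consider the diagram of the virtual trefoil with two positive crossings on a punctured torus. Smoothing a crossing gives loops $u,v$ with $u\cdot v=1$ and $u+v=k$. In multiplicative notation, the two Wirtinger relations are
\[
m_2=(\mu^{-1}u^{-1}+1-\mu^{-1})\,m_1,\qquad u\,m_1=\mu^{-1}uv^{-1}m_2+(1-\mu^{-1})\,m_1 .
\]
In agreement with \cite[Section 4]{CSW}, this gives
\[
D_\kk\doteq(uv-v)\mu^2+(v-u)\mu+u-1 .
\]
Substituting $(u,v,\mu)\mapsto(s,s^{-1},st)$ gives $\Delta^0_\upsilon\doteq(s-1)(t-1)(st-1)$.

The fiber of $J$ has a primitive class $k$ with $\lk(k^+,k)=1$. Choose $u$ with $u\cdot k=1$. By adding multiples of $k$ to $u$, we can make $\lk(u^+,k)$ any prescribed integer $j$. Put $v=k-u$, and draw the virtual trefoil on the fiber so that its two loops have these classes. The resulting link $L^{(j)}$ has $\theta(u)=t^j$ and $\theta(v)=t^{1-j}$. Thus
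\[
\Delta_{L^{(j)}}\doteq(1-x)\bigl(t^3-t^{3-j}+t^{2-j}-t^{j+1}+t^j-1\bigr).
\]
These polynomials are distinct for $j\geq4$, although $\upsilon$ is always the virtual trefoil.

On the other hand, $\Delta_{L^{(0)}}\doteq(1-x)(1-t)$. Let $K'$ be a simple closed curve of class $k$ on the fiber. Its lift has $D\doteq1-k^\tp$, so $\Delta_{J\sqcup K'}\doteq(1-x)(1-t)$ as well. But its associated virtual knot is trivial and has $\Delta^0=0$.
\end{example}

\section{Relating the generalized Alexander polynomial to Milnor invariants}\label{sec_milnor}

\subsection{Theorem statement}

Milnor's $\bar\mu$-invariants \cite{Mi} are concordance invariants \cite{Ca}, and they all vanish for boundary links \cite{Hi}. Boden and Chrisman \cite{BC} proved that $\Delta^0_\upsilon$ vanishes if $\upsilon$ is virtually concordant to an almost classical knot. A concordance of $L$ need not respect the fibration, so it does not directly give a virtual concordance. Nevertheless, we have the following.

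\begin{theorem}\label{thm_milnor}
Let $L=J\sqcup K$, where $J$ is a fibered link and $K$ is a knot with $\lk(J,K)=0$. If $\Delta^0_\upsilon\neq0$, then some Milnor invariant of $L$ is nonzero. In particular, $L$ is not concordant to a boundary link, and $L$ is not slice.
\end{theorem}

\subsection{Supporting lemma}

The vanishing of Milnor invariants is known to force the vanishing of the MVAP \cite{Hi}. We need the corresponding statement for covering links of prime power degree, and include a proof.

\begin{lemma}\label{lem_prop}
Suppose that all Milnor invariants of $L$ vanish and that $m,N$ are powers of $2$. Then the exterior $E$ of $L_{m,N}$ has $\Delta_E=0$.
\end{lemma}

\begin{proof}
Let $\pi$ be the group of $L$. Let $\Phi\to\pi$ be the map from a free group that sends a basis to meridians, one for each component. By \cite[Theorem 4]{Mi}, the hypothesis implies that this map induces isomorphisms on all lower central quotients. It therefore induces an isomorphism of pro-$2$ completions.

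Put $n=Nm$. Let $\Phi'\subset\Phi$ and $\pi'\subset\pi$ be the kernels of the linking number with $J$ modulo $n$. The pro-$2$ completion of a normal subgroup of $2$-power index is its closure in the completion of the whole group \cite[Section 3.1]{RZ}. Hence $\Phi'\to\pi'$ also induces an isomorphism of pro-$2$ completions.

Let $m_J$ and $m_K$ be the chosen meridians of one component of $J$ and of $K$. By Schreier's method, $\Phi'$ has a free basis containing $m_J^n$ and the elements $m_J^jm_Km_J^{-j}$ for $0\leq j<n$. The latter are meridians of the $n$ lifts of $K$. The group $\pi_1(E)$ is obtained from $\pi'$ by killing all but $N$ of them. So its pro-$2$ completion is a free pro-$2$ group of some rank $r\geq N+1\geq2$.

Let $G=H_1(E)/\mathrm{torsion}$, and let $\chi:G\to\overline{\mathbb{Q}}_2^{\times}$ be a character of $2$-power order. Let $\mathcal{O}$ be the ring generated by the $2$-adic integers and the values of $\chi$. The affine group $\mathcal{O}\rtimes\chi(G)$ is a pro-$2$ group. A lift of $\chi$ to this group can thus be prescribed arbitrarily on the $r$ free generators. In other words, the $\chi$-crossed homomorphisms $\pi_1(E)\to\mathcal{O}$ form a free $\mathcal{O}$-module of rank $r$.

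This module is the kernel of the Alexander matrix evaluated at $\chi$. Since $r\geq2$, every element of the first elementary ideal vanishes at $\chi$. A Laurent polynomial that vanishes at all characters of $2$-power order is zero. Hence the ideal is zero, and $\Delta_E=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_milnor}}

Suppose that all Milnor invariants of $L$ vanish. Choose powers of two $m\geq w$ and $N>b$. By Lemma \ref{lem_prop} and Theorem \ref{thm_gap}(3),
\[
P\cdot\rho(P)\cdots\rho^{N-1}(P)=0 .
\]
The ring $\Z[G]$ is a domain and $\rho$ is an automorphism, so $P=0$. Since $\Delta^0_\upsilon$ is a specialization of $P$, it is zero as well. \hfill$\square$

\begin{example}
No link whose associated virtual knot is the virtual trefoil is concordant to a boundary link, whatever its fibered sublink and its width may be. For a second instance, Chrisman and Kaestner \cite[Section 3]{CK} give a link with $J$ a square knot for which Cochran's invariants vanish, but for which $\upsilon$ has a nonzero Henrich--Turaev polynomial. They conclude that $K$ bounds no ribbon disc disjoint from $J$. The Henrich--Turaev polynomial vanishes whenever $\Delta^0_\upsilon$ does \cite{Me}. By Theorem \ref{thm_milnor}, their link is not even concordant to a boundary link.
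\end{example}

\section{Future directions}\label{sec_future}

The results above leave the following questions open.
\begin{enumerate}
\item Theorem \ref{thm_gap}(3) obtains $\Delta^0_\upsilon$ from a factor of the lowest coefficient, but we have not shown that this factor can be recognized from the product alone. Do the MVAPs of the covering links $L_{m,N}$ always determine $\Delta^0_\upsilon$ without added braids?
\item Is there a quantitative form of Theorem \ref{thm_milnor}? One might expect the order of vanishing of $\Delta^0_\upsilon$ at $s=t=1$ to bound the number of occurrences of $K$ in some nonzero Milnor invariant.
\item Which concordance invariants of $\upsilon$ are invariant under arbitrary concordances between links having virtual covers?
\end{enumerate}

\end{document}
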